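\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cl}[1]{\mathrm{#1}}
\newcommand{\FO}{\cl{FO}}
\newcommand{\FOC}{\cl{FOC}}
\newcommand{\MAJ}{\cl{MAJ}}
\newcommand{\FOM}{\cl{FO}\mathord{+}\cl{MAJ}}
\newcommand{\FOV}{\cl{FOC}\mathord{+}\cl{VPL}}
\newcommand{\REG}{\cl{REG}}
\newcommand{\VPL}{\cl{VPL}}
\newcommand{\CFL}{\cl{CFL}}
\newcommand{\DCFL}{\cl{DCFL}}
\newcommand{\BC}{\cl{BC}}
\newcommand{\AC}{\cl{AC}^0}
\newcommand{\TC}{\cl{TC}^0}
\newcommand{\NC}{\cl{NC}^1}
\newcommand{\arb}{\mathbf{arb}}
\newcommand{\lt}{\mathord{<}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hQ}{{}^*\mathbb{Q}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\la}{\mathrm{a}}
\newcommand{\lb}{\mathrm{b}}
\newcommand{\rep}{\mathrm{rep}}

\begin{document}

\title{Extensional Uniformity and the Majority Quantifier}
\author{Claude}
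\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
McKenzie, Thomas and Vollmer showed that their Uniformity Duality Property fails for first-order logic and the context-free languages. They asked whether it holds once the majority quantifier is added, that is, whether every context-free language in $\TC$ is definable in $\MAJ[\lt]$.

We show that it does not. The deterministic one-counter language $\{\la^n\lb\la^{2n}:n\ge0\}^\star$ belongs to uniform $\AC$, but it cannot be defined with addition, counting and arbitrary unary visibly pushdown quantifiers. In contrast, every visibly pushdown language in uniform $\TC$ is definable in $\MAJ[\lt]$.
\end{abstract}

\section{Introduction}

A class of Boolean circuits can be made uniform in two ways. One may limit the means used to describe the circuits, which in logical terms limits the numerical predicates available to a formula \cite{bis}. Or one may leave the circuits arbitrary and keep only the languages that lie in a given uniform class $\calL$. McKenzie, Thomas and Vollmer \cite{mtv} ask when the two methods agree. They attach to $\calL$ a set $\calL^\N$ of numerical predicates and state, for a set $\calQ$ of quantifiers, the

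\medskip\noindent{\bfseries Uniformity Duality Property for $(\calQ,\calL)$}:
\[ \calQ[\arb]\cap\calL=\calQ[\lt,\calL^\N]\cap\calL. \]

For $\calL=\REG$ this is Straubing's conjecture \cite{str}. For the context-free languages, $\calL^\N$ amounts to addition. The main negative result of \cite{mtv} is that the property fails for $\calQ=\{\exists\}$ when $\calL$ is $\CFL$, or the Boolean closure of the context-free, the deterministic or the linear languages. The witnesses come from the counterexample to the Crane Beach Conjecture \cite{bilst}. By a theorem of Krebs and Sreejith \cite{ks}, they remain witnesses when monoidal quantifiers are added. But this argument does not reach the class $\DCFL$ itself, and it breaks down in the presence of the majority quantifier. The concluding section of \cite{mtv} asks whether
\begin{equation}\label{eq:question}
\FOM[\arb]\cap\CFL=\FOM[\lt,+]\cap\CFL,
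\end{equation}
that is, whether $\TC\cap\CFL=\MAJ[\lt]\cap\CFL$. It also asks for classes that satisfy \eqref{eq:question} in place of $\CFL$, since for these a lower bound against $\MAJ[\lt]$ would be a lower bound against $\TC$.

It is known that $\MAJ[\lt]$ cannot define multiplication \cite{ruhl,lmsv,schw}. This gives bounded languages outside $\MAJ[\lt]$, but no context-free ones, because bounded context-free languages lie in $\FO[+]$ \cite{mtv}. Word problems of non-solvable groups are known to lie outside the two-variable fragment \cite{bkr}. To our knowledge, no context-free language has been shown to lie outside $\MAJ[\lt]$ itself.

Our results concern the \emph{doubling language}
\[ L_D=\{\la^n\lb\la^{2n}:n\ge0\}^\star \]
and the class $\VPL$ of visibly pushdown languages \cite{am}. We mark theorems by (T) and their consequences by (C).

\begin{itemize}
\item[(T)] $L_D$ is a deterministic one-counter language in uniform $\AC$. It is not definable in first-order logic with addition, counting and all unary visibly pushdown quantifiers (Theorem~\ref{thm:main}).

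\item[(C)] Equation \eqref{eq:question} is false. More generally, the duality fails for every class $\calL$ between the deterministic one-counter languages and the Boolean closure of $\CFL$, and every set $\calQ\ni\exists$ of unary monoidal, majority, counting or visibly pushdown quantifiers (Corollary~\ref{cor:main}). This includes the case $(\{\exists\},\DCFL)$.

\item[(T)] Every visibly pushdown language in uniform $\TC$ is definable in $\MAJ[\lt]$ (Theorem~\ref{thm:vpl}). So \eqref{eq:question} becomes true if $\CFL$ is replaced by $\VPL$ and $\arb$ by $\{+,\times\}$.

\item[(C)] $\MAJ[\lt]$ contains all regular languages if and only if uniform $\TC$ equals uniform $\NC$ (Corollary~\ref{cor:nc1}).
\end{itemize}

The lower bound rests on the following idea. Membership in $L_D$ forces a linear equation on the lengths of the blocks of $\la$'s, with coefficients that are powers of $-2$. Counting can multiply a number by a large factor only if the word has many landmarks at the scale of that number. We arrange blocks of very different scales along a binary tree, so that each layer of the tree needs a factor that is unavailable at the larger scales. A fixed formula can work through only a bounded number of layers, and so it misses a small violation of the equation.

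Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:vpl} treats visibly pushdown languages; its compression lemma is also used in the lower bound. Section~\ref{sec:stable} describes perturbations of a word that a formula cannot detect. Section~\ref{sec:main} applies them to $L_D$, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Languages and Complexity}

Circuit classes are non-uniform unless called uniform, which means $\cl{DLOGTIME}$-uniform. We write $\BC$ for Boolean closure, and $w(x,y]$ for the factor $w_{x+1}\cdots w_y$ of a word $w$.

A visibly pushdown automaton has its alphabet divided into calls, returns and internal letters. It pushes on calls, pops on returns (an empty stack is read and stays empty), and otherwise ignores the stack. Such automata can be made deterministic \cite{am}. The \emph{height} $H(x)$ of a position $x$ is the number of calls minus the number of returns in $w(0,x]$. A word is \emph{well-matched} if no height is negative and the final height is $0$.

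\subsection{First-Order Logic}

Formulae are evaluated on nonempty words, with variables ranging over the positions $1,\dots,n$. Let $\FOC[+]$ be first-order logic with $<$, $+$ and the counting quantifier ``exactly $z$ positions $y$ satisfy $\psi$'', where $z$ is a variable. Integers of absolute value $O(n)$, and words of length $O(n)$, can be handled in this logic by cutting them into a constant number of parts.

For a language $L$ over $\{a_1,\dots,a_r\}$, the \emph{unary quantifier} $Q_Ly\,[\psi_1,\dots,\psi_{r-1}]$ forms a word of length $n$ and tests it for membership in $L$. The $y$th letter of that word is $a_i$ for the least $i$ such that $\psi_i(y)$ holds, and $a_r$ if there is none. The quantifier is monoidal, visibly pushdown or groupoidal if $L$ is regular, visibly pushdown or context-free, respectively. We write $\FOV[+]$ for $\FOC[+]$ extended by all unary visibly pushdown quantifiers.

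We use the following known facts.
\begin{enumerate}
\item $\MAJ[\lt]=\FOM[\lt,+]=\FOC[+]$ \cite{lange}.
\item $\FO[+,\times]$ is uniform $\AC$, and $\FOM[+,\times]$ is uniform $\TC$. The latter logic can count tuples. Both can define the bits of a number, and $\arb$ in place of $+,\times$ gives the non-uniform classes \cite{bis,imm}.
\item $\FO[+,\times]$ can define the size of a definable set whenever that size is $O(\log n)$ \cite{dlm}.
\item Every predicate in $\BC(\CFL)^\N$ is definable in $\FO[+]$ \cite[Section~4]{mtv}.
\end{enumerate}
The last fact, with the monotonicity of $\calL\mapsto\calL^\N$, is all that we need to know about $\calL^\N$.

\section{Majority Logic and Visibly Pushdown Languages}\label{sec:vpl}

In this section \emph{definable} means definable by an $\FOC[+]$-formula that does not depend on the input word $w$. We show that $w$ can be pumped down until it fits into the range on which $w$ lets us define multiplication. The pumping is standard; compare the treatment of contexts in \cite{gg}.

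\begin{lemma}\label{lem:pump}
For each deterministic visibly pushdown automaton there is $\kappa\ge1$ with the following property. If $uv$ and $z$ are well-matched and $i\ge1$, then replacing a factor $u^{i\kappa}zv^{i\kappa}$ of the input by $u^\kappa zv^\kappa$ does not affect acceptance.
\end{lemma}

\begin{proof}
A well-matched word $z$ induces a map $f_z$ on the states, independently of the stack. For fixed $u$ and $v$, the map $f_{uzv}$ depends only on $f_z$. So $(u,v)$ acts on the finite set of all maps on the states. Choose $\kappa$ such that the $\kappa$th power of every transformation of this set is idempotent. \qed
\end{proof}

Call a word of length $2j$ \emph{irregular} if it has no period smaller than $j$. Two occurrences of the same irregular word start at least $j$ positions apart. Let $\rep(j)$ be the largest number of occurrences in $w$ of an irregular word of length $2j$. Let $\Lambda_j=\mathrm{lcm}(1,\dots,j)$, and recall that $\Lambda_j\ge2^{j-1}$ \cite{nair}. Put
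\[ q=\min\{j\ge2:\rep(j+1)<\Lambda_{j+1}\},\qquad \ell=q+1,\qquad P=\Lambda_q, \]
and $[P]=\{0,\dots,P-1\}$. A set is \emph{small} if it is the image of a definable partial map on $[P]^c$ for a constant $c$. Products, finite unions, definable subsets and definable images of small sets are small.

As in \cite{hkl}, we obtain products by counting disjoint sets of equal size.

\begin{lemma}\label{lem:arith}
The numbers $q$ and $P$, and multiplication restricted to $[P]$, are definable. For each constant $C$, the set of integers of absolute value at most $CqP$ is small. So is the set of positions at which an irregular word of length $2\ell$ starts.
\end{lemma}

\begin{proof}
Given $j$, take an irregular word of length $2j$ with $\rep(j)$ occurrences. For $p\le j$ and $x\le\rep(j)$, the product $px$ is the number of positions that are among the first $p$ positions of one of the first $x$ occurrences. Hence we can express that some number in $[1,\rep(j)]$ is divisible by all $p\le j$, that is, $\rep(j)\ge\Lambda_j$. So $q$ is definable.

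If $q=2$, then $P=2$ and multiplication on $[P]$ is trivial. Otherwise $\rep(q)\ge P$, so $P$ and all products $px$ with $p\le q$ and $x\le P$ are definable. Since $q\le P$, we can compute residues modulo each $p\le q$ and multiply them. By the Chinese Remainder Theorem, $xy\bmod P$ is definable on $[P]$. For $0<x<P$ we have $xy<P$ if and only if $y'\mapsto xy'\bmod P$ is increasing on $[0,y]$. This defines multiplication.

An integer of absolute value at most $CqP$ is a signed sum of a bounded number of products $px$ with $p<q$ and $x<P$, so these integers form a small set. The bits of the elements of $[P]$ are definable, and each element can store $q-1\ge\ell/3$ bits. Hence tuples of constant length encode all words of length $2\ell$. The start of an irregular word is determined by that word and the number of the occurrence, which is less than $\Lambda_\ell\le2qP$. \qed
\end{proof}

For a set $S$ of positions, let $w|_S$ be the subword formed by these positions.

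\begin{lemma}[Compression]\label{lem:compress}
Let $L\in\VPL$. In every word $w$ one can define a number $P\ge2$, multiplication restricted to $[P]$, and a set $S$ of positions that is the image of a definable partial map on $[P]^c$, with $c$ constant, such that:
\begin{enumerate}
\item $w|_S\in L$ if and only if $w\in L$;
\item if $w$ is a concatenation of at most $N$ factors, each with a period of at most $N$, then $|S|$ is bounded by a function of $N$ and $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Prefix $w$ with copies of a new call and append copies of a new return, as few as are needed to make it well-matched. The padded word is definable and at most twice as long. An automaton for $L$ can be adapted to ignore any such padding, by treating the symbols pushed by the new call as the empty stack. We compress the padded word and then discard the padding. So assume that $w$ is well-matched, of length $n$. Take $\kappa$ from Lemma~\ref{lem:pump}, and $q,\ell,P$ as above.

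\smallskip\noindent\emph{Breaks and stretches.}
The \emph{window} at $x$ is the factor of length $2\ell$ that starts at $x$. Call $x$ a \emph{break} if $x=1$, or its window does not fit into $w$, or its window is irregular. By Lemma~\ref{lem:arith} the set of breaks is small. A \emph{stretch} is a maximal interval $[i,j]$ without breaks.

Consecutive windows in a stretch have least periods at most $q$ and overlap in $2\ell-1$ letters. By the theorem of Fine and Wilf \cite{fw} their least periods are equal. So all windows of the stretch have the same least period $p\le q$, and $p$ is a period of $w(i-1,j+2\ell-1]$. Two positions of the stretch are congruent modulo $p$ if and only if their windows are equal. By counting windows, we can therefore define the number of periods between two congruent positions.

The \emph{slope} of the stretch is $s=H(i+p)-H(i)$, so $|s|\le q$. We call the stretch \emph{rising}, \emph{flat} or \emph{falling} according to the sign of $s$. For $i-1\le x\le y\le j+1$, periodicity gives
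\begin{equation}\label{eq:dip}
H(y)\ge H(x)-q\ \text{ if }s\ge0,\qquad H(y)\le H(x)+q\ \text{ if }s\le0.
\end{equation}

\noindent\emph{Flat stretches.}
In a flat stretch let $x$ be the first position of least height in $[i,i+p-1]$. Then $v=w(x,x+p]$ is well-matched. Let $E$ be maximal with $x+E\kappa p\le j$. If $E\ge2$, delete the positions in $(x+\kappa p,x+E\kappa p]$. This replaces $v^{E\kappa}$ by $v^\kappa$. At most $(2\kappa+1)q$ positions of the stretch remain.

\smallskip\noindent\emph{Bands.}
Call the heights of breaks \emph{marked}. The height $0=H(n)$ is marked. For consecutive marked heights $g_1<g_2$ with $g_2-g_1\ge2\ell$, call $[g,g']=[g_1+\ell,g_2-\ell]$ a \emph{band}.

By \eqref{eq:dip}, no flat stretch meets the band, and a rising or falling stretch that meets it runs between a break of height at most $g_1$ and a break of height at least $g_2$. The word starts and ends below the band. Hence the stretches that meet the band are alternately rising and falling. Pair each rising one with the next falling one. Between the two, all heights exceed $g'$.

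Fix such a pair. For $t\in[g,g']$, let $r(t)$ be the last position of height $t$ in the rising stretch, and $f(t)$ the first position of height $t$ in the falling stretch. All heights strictly between the positions $r(t)$ and $f(t)$ exceed $t$. Positions with height in the band are at least $\ell$ away from the ends $i-1$ and $j+1$ of their stretch. So in the rising stretch, the shift by $p$ maps the positions of height $t$ onto those of height $t+s$, provided both heights lie in the band. Thus $r(t+s)=r(t)+p$, and symmetrically for $f$.

Let $M'$ be the least common multiple of the slopes of all stretches that meet the band, and let $M=\kappa M'\le\kappa P$. Let $D$ be the largest multiple of $M$ with $D\le g'-g$. For $0\le t\le g'-g$, the number $\kappa s$ divides $t$ if and only if $r(g+t)\equiv r(g)\pmod{\kappa p}$, and likewise in falling stretches. So the multiples of $M$ in this range are definable.

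If $D\ge2M$, delete for each pair the positions in
\[ \big(r(g+M),\,r(g+D)\big]\ \cup\ \big(f(g+D),\,f(g+M)\big]. \]
Put $u=w(r(g),r(g+M')]$, $v=w(f(g+M'),f(g)]$ and $z=w(r(g+D),f(g+D)]$. Then $uv$ and $z$ are well-matched, and $w(r(g),f(g)]=u^{E\kappa}zv^{E\kappa}$ with $E=D/M$. The deletion replaces this factor by $u^\kappa zv^\kappa$.

\smallskip\noindent\emph{Membership.}
Let $S$ be the definable set of positions that remain. Each deletion is an instance of Lemma~\ref{lem:pump}, with empty $z$ and $v$ in the flat case. The powers involved in different deletions occupy disjoint sets of positions. Each deleted set is closed under the matching of calls with returns, so every middle word $z$ stays well-matched under the other deletions. We may therefore perform the deletions one after another, which proves (1).

\smallskip\noindent\emph{Size.}
By \eqref{eq:dip}, every position whose height lies strictly between $g+M+q$ and $g+D$ is deleted. So each position in $S$ has a height within $\kappa P+2\ell$ of a marked height. A rising or falling stretch attains each height at most $q$ times.

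A remaining position in such a stretch is thus determined by the break before the stretch, a break of nearby height, an offset of size $O(P)$, and a rank of at most $q$. A remaining position in a flat stretch is determined by a break and a rank of size $O(q)$. By Lemma~\ref{lem:arith}, $S$ is small.

Finally, under the hypothesis of (2) the padded word consists of at most $N+2$ factors with periods at most $N$. For $j>N$, an irregular word of length $2j$ must cross a boundary between two factors, so $\rep(j)\le2j(N+1)$. This is below $2^{j-1}$ for large $j$. Hence $q$, $P$ and $|S|\le P^c$ are bounded as claimed. \qed
\end{proof}

\begin{theorem}\label{thm:vpl}
$\FOM[+,\times]\cap\VPL=\MAJ[\lt]\cap\VPL$.
\end{theorem}

\begin{proof}
Let $L$ belong to the left-hand side and apply Lemma~\ref{lem:compress}. Represent each position in $S$ by its lexicographically least preimage in $[P]^c$. The set of representatives, the order of the positions they represent, and their letters are definable relations on $[P]$. On $[P]$ we have addition, multiplication and counting, so we can count tuples. We can therefore compute the rank of each representative as a tuple, do arithmetic on ranks, and evaluate an $\FOM[+,\times]$-sentence for $L$ on $w|_S$. Hence $L\in\FOC[+]=\MAJ[\lt]$. The other inclusion is trivial. \qed
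\end{proof}

\begin{corollary}\label{cor:nc1}
The following are equivalent:
\begin{enumerate}
\item uniform $\TC$ equals uniform $\NC$;
\item $\FOV[+]=\MAJ[\lt]$;
\item $\REG\subseteq\MAJ[\lt]$;
\item the word problem of $A_5$ is in $\MAJ[\lt]$.
\end{enumerate}
\end{corollary}

\begin{proof}
$\VPL$ is contained in uniform $\NC$ \cite{dym}. So (1) and Theorem~\ref{thm:vpl} give $\VPL\subseteq\MAJ[\lt]$, and (2) follows by substitution. Clearly (2) implies (3), and (3) implies (4). The word problem of $A_5$ is complete for uniform $\NC$ under first-order reductions \cite{bar,bis}, so (4) implies (1). \qed
\end{proof}

\section{Perturbations Invisible to Majority Logic}\label{sec:stable}

We now consider words with a fixed number of $\lb$'s and very long blocks of $\la$'s. On such words, a formula is periodic in each variable between certain linear combinations of the other positions. Analyses of this kind underlie \cite{ruhl,schw} for counting and \cite{rs,ks} for monoidal quantifiers. What we add is control of the coefficients at each scale separately.

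To avoid explicit thresholds we work in a nonprincipal ultrapower $\hQ$ of the rationals, with its integers and its words. By \L o\'s's theorem all statements about ordinary words transfer. Ordinary numbers are called \emph{standard}. An element of $\hQ$ is \emph{finite} if its absolute value is below a standard integer.

\begin{definition}
A \emph{frame} consists of standard integers $m$ and $h$, a chain
\[ \hQ=I_0\supseteq I_1\supseteq\dots\supseteq I_{h+1}=\{\text{finite elements}\} \]
of convex additive subgroups, and standard integers $B_{0,0}\le\dots\le B_{0,h}$ with $B_{0,t}\ge t+16$.

A \emph{point} is a tuple $u=(p_1,\dots,p_m,n,z_1,\dots,z_k)$ of integers of $\hQ$, with $n$ infinite, $1\le p_1<\dots<p_m\le n$ and $1\le z_i\le n$. We require that for each $t\le h$ the numbers $0,p_1,\dots,p_m,n$ fall into at most $B_{0,t}$ classes modulo $I_{t+1}$.
\end{definition}

A point describes the word of length $n$ with $\lb$ at $p_1,\dots,p_m$ and $\la$ elsewhere, together with values for $k$ variables. We write $(u,y)$ for $u$ extended by one more value. Each $I_t$ is closed under multiplication by standard rationals.

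Put $B_{d+1,t}=2^{2^{B_{d,t}}}$. The \emph{size} of a reduced fraction $a/b$ is $\max(|a|,|b|)$, and $R_{d,t}$ is the set of rationals of size at most $B_{d,t}$. These sets grow with $d$ and with $t$. We use the following crude estimate.
\begin{quote}
$(\ast)$ For $B\ge16$, a sum of at most $B^2$ products of two rationals of size at most $B$ has size at most $2^{2^B}$. Also $B!$ and $(3B^3)^{B^2}$ are at most $2^{2^B}$.
\end{quote}

A \emph{form} is a formal linear combination of the coordinates of a point, with standard rational coefficients. Its value at $u$ is written $\omega(u)$.

\begin{definition}
$W_0(u)$ consists of the zero form and the coordinate forms. $W_{d+1}(u)$ consists of all sums $\sum_ic_i\omega_i$ with $\omega_i\in W_d(u)$ whose terms can be given \emph{levels} $t_i\in\{0,\dots,h\}$ such that
\[ \omega_i(u)\in I_{t_i},\qquad c_i\in R_{d,t_i}, \]
and each level $t$ is used at most $B_{d,t}$ times.

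A vector $\delta$ of standard integers is \emph{$d$-admissible} at $u$ if every $\omega\in W_d(u)$ satisfies $\omega(\delta)\in\Z$, and moreover $\omega(\delta)=0$ whenever $\omega(u)$ is finite.
\end{definition}

Thus a form may be multiplied by a complicated coefficient only when its value is small. The sets $W_d(u)$ are finite and increase with $d$. They do not change when a standard vector is added to $u$.

\begin{lemma}\label{lem:classes}
If $u$ has $k$ variables, the values at $u$ of the forms in $W_d(u)$ fall into at most $B_{d+k,t}$ classes modulo $I_{t+1}$.
\end{lemma}

\begin{proof}
For $d=0$ there are at most $B_{0,t}+k\le B_{k,t}$ classes. For the step put $B=B_{d+k,t}$. Terms of level above $t$ vanish modulo $I_{t+1}$. At most $B^2$ terms remain, each with at most $3B^2$ choices of coefficient and $B$ choices of class. Now apply $(\ast)$. \qed
\end{proof}

The next lemma eliminates a variable. It is essential that the loss in $d$ does not depend on $h$. Let $Y$ denote the coordinate form of $y$.

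\begin{lemma}\label{lem:elim}
Every $\alpha\in W_d(u,y)$ can be written as $\alpha=c(Y-\beta)+\omega$ with $\beta,\omega\in W_{3d}(u)$, where $c\in R_{3d,t}$ and $y-\beta(u)\in I_t$ for some $t\le h$.
\end{lemma}

\begin{proof}
For $d=0$ take $\beta=0$ and $t=0$. For the step put $e=3d$, and let $\alpha=\sum_ic_i\alpha_i\in W_{d+1}(u,y)$ with levels $t_i$. By induction, write $\alpha_i=c_i'(Y-\beta_i)+\omega_i$ with associated index $t_i'$. Let $J=\{i:c_i'\ne0\}$.

Suppose that $i\in J$ and $t_i'<t_i$. Both $\alpha_i(u,y)$ and $y-\beta_i(u)$ lie in $I_{t_i'}$, hence so does $\omega_i(u)$. Therefore $\beta_i-\omega_i/c_i'\in W_{e+1}(u)$. Replace $(\beta_i,\omega_i,t_i')$ by $(\beta_i-\omega_i/c_i',\,0,\,t_i)$. This is legitimate because the new value of $y-\beta_i(u)$ is $\alpha_i(u,y)/c_i'\in I_{t_i}$.

We now have $\beta_i\in W_{e+1}(u)$ and $t_i\le t_i'$ for all $i\in J$. It follows that $\omega_i(u)\in I_{t_i}$ for all $i$. If $J$ is empty, then $\alpha=\sum_ic_i\omega_i\in W_{e+1}(u)$ and we are done. Otherwise choose $j\in J$ with $t=t_j'$ maximal, and put $\beta=\beta_j$. Then $\alpha=c(Y-\beta)+\omega$ with
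\[ c=\sum_{i\in J}c_ic_i',\qquad \omega=\sum_{i\in J}c_ic_i'(\beta-\beta_i)+\sum_ic_i\omega_i. \]
For each $s$, at most $(s+1)B_{d,s}$ indices $i\in J$ have $t_i'\le s$. By $(\ast)$, $c\in R_{e+1,t}$. For $i\in J$, the form $\beta-\beta_i$ lies in $W_{e+2}(u)$, its value lies in $I_{t_i'}$, and $c_ic_i'\in R_{e+1,t_i'}$. Give this term the level $t_i'$, and give $c_i\omega_i$ the level $t_i$. Level $s$ is used at most $(s+2)B_{d,s}\le B_{e+2,s}$ times, so $\omega\in W_{e+3}(u)$. \qed
\end{proof}

\begin{lemma}\label{lem:extend}
Fix $d$, call the forms in $W_{3d+1}(u)$ \emph{anchors}, and put $M_t=B_{3d,t}!$.
\begin{enumerate}
\item If $\delta$ is $(3d+3)$-admissible at $u$ and $y-\beta^*(u)$ is finite for an anchor $\beta^*$, then $(\delta,\beta^*(\delta))$ is $d$-admissible at $(u,y)$.
\item If $t\le h$ and $y-\beta^*(u)\notin I_{t+1}$ for all anchors $\beta^*$, then $(0,M_t)$ is $d$-admissible at $(u,y)$.
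\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha=c(Y-\beta)+\omega\in W_d(u,y)$ be as in Lemma~\ref{lem:elim}, with $c\in R_{3d,s}$ and $y-\beta(u)\in I_s$.

(1) We have $(\beta^*-\beta)(u)\in I_s$, so $\alpha'=c(\beta^*-\beta)+\omega$ lies in $W_{3d+3}(u)$. Now $\alpha(\delta,\beta^*(\delta))=\alpha'(\delta)$, and $\alpha(u,y)-\alpha'(u)$ is finite. The claim follows from the admissibility of $\delta$.

(2) Since $\beta$ is an anchor, $s\le t$. Hence $\alpha(0,M_t)=cM_t$ is an integer. Suppose that $\alpha(u,y)$ is finite and $c\ne0$. Then $\omega(u)\in I_s$, so $\beta-\omega/c$ is an anchor. Its value differs from $y$ by the finite number $\alpha(u,y)/c$, contrary to the hypothesis. \qed
\end{proof}

If $\delta$ is $1$-admissible at $u$, then every form in $W_1(u)$ has the same sign at $u$ and at $u+\delta$: a finite value is unchanged, and an infinite value changes by a standard amount. In particular $u+\delta$ is again a point.

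\begin{definition}
Let $d\ge1$. A formula $\psi(z_1,\dots,z_k)$ is \emph{$d$-stable} if, in every frame, it has the same truth value at $u$ and $u+\delta$ whenever $\delta$ is $d$-admissible at the point $u$. It is \emph{stable} if it is $d$-stable for some $d$.
\end{definition}

\begin{lemma}\label{lem:count}
Let $\psi(z_1,\dots,z_k,y)$ be $d$-stable, and let $X(u)$ be the set of all $y\in[1,n]$ that satisfy $\psi$ at $u$.
\begin{enumerate}
\item $[1,n]$ splits into a standard number of intervals, on each of which $X(u)$ is periodic with a standard period.
\item There is $\gamma\in W_{3d+k+3}(u)$ such that $|X(u)|-\gamma(u)$ is finite and
\[ |X(u+\delta)|-|X(u)|=\gamma(\delta) \]
for every $\delta$ that is $(3d+3)$-admissible at $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose anchors $\beta_0,\dots,\beta_N$ whose values $b_0<\dots<b_N$ are infinitely far apart, such that every anchor value in $[0,n]$ is at finite distance from some $b_i$. We take $\beta_0=0$, and for $\beta_N$ the coordinate form of $n$. For $i<N$ define $t_i\le h$ by $b_{i+1}-b_i\in I_{t_i}\setminus I_{t_i+1}$.

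By Lemma~\ref{lem:extend}(2) with $t=h$, the formula $\psi$ can distinguish $y$ from $y+M_h$ only if $y$ is at finite distance from some $b_i$. The set of such exceptional $y$ is internal, so the largest of these distances is attained and is finite. Hence there is a standard $T$ such that $X(u)$ has period $M_h$ on each interval
\[ J_i=\big(\lfloor b_i\rfloor+T,\ \lfloor b_{i+1}\rfloor-T\big]. \]
Only a standard number of positions lie outside these intervals, which proves (1).

For $y$ in the middle third of $J_i$, no anchor value is congruent to $y$ modulo $I_{t_i+1}$. So Lemma~\ref{lem:extend}(2) gives the period $M_{t_i}$ there. The middle third is infinite and $X(u)$ has period $M_h$ on all of $J_i$, so it has period $M_{t_i}$ on all of $J_i$. Let $\rho_i$ be its density there, a multiple of $1/M_{t_i}$ in $[0,1]$, and put
\[ \gamma=\sum_{i<N}\rho_i(\beta_{i+1}-\beta_i). \]
Then $|X(u)|-\gamma(u)$ is finite. We have $\beta_{i+1}-\beta_i\in W_{3d+2}(u)$ and $\rho_i\in R_{3d+1,t_i}$. The numbers $b_{i+1}$ with $t_i=t$ are pairwise incongruent modulo $I_{t+1}$, so by Lemma~\ref{lem:classes} there are at most $B_{3d+1+k,t}$ of them. Hence $\gamma\in W_{3d+k+3}(u)$.

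Now let $\delta$ be $(3d+3)$-admissible, and put $s_i=\beta_i(\delta)\in\Z$. The point $u+\delta$ has the same anchors. So, after enlarging $T$, the set $X(u+\delta)$ has period $M_{t_i}$ on
\[ J_i'=\big(\lfloor b_i\rfloor+s_i+T,\ \lfloor b_{i+1}\rfloor+s_{i+1}-T\big]. \]
By Lemma~\ref{lem:extend}(1), for all $y$ at finite distance from $b_i$,
\[ y\in X(u)\iff y+s_i\in X(u+\delta). \]
This has two consequences. The number of elements of $X(u)$ outside the $J_i$ equals the number of elements of $X(u+\delta)$ outside the $J_i'$. And $J_i$ and $J_i'$ begin with the same periodic pattern.

The lengths of $J_i'$ and $J_i$ differ by $s_{i+1}-s_i$. This is a multiple of $M_{t_i}$, because $(\beta_{i+1}-\beta_i)/M_{t_i}\in W_{3d+3}(u)$. So the two counts differ by $\sum_i\rho_i(s_{i+1}-s_i)=\gamma(\delta)$. \qed
\end{proof}

\begin{theorem}\label{thm:stable}
Every formula of $\FOV[+]$ over $\{\la,\lb\}$ is stable.
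\end{theorem}

\begin{proof}
Atomic formulae depend only on the signs of forms in $W_1(u)$, so they are $1$-stable. Boolean combinations of stable formulae are stable.

Let $\psi$ be $d$-stable. An existential or counting quantifier applied to $\psi$ depends only on the sign of $|X(u)|-\eta(u)$, where $\eta$ is the zero form or the coordinate form of a variable. Let $\delta$ be $(3d+k+4)$-admissible. By Lemma~\ref{lem:count}, passing to $u+\delta$ changes this number by the standard amount $(\gamma-\eta)(\delta)$. If the number is infinite, its sign is kept. If it is finite, then so is $(\gamma-\eta)(u)$, and hence $(\gamma-\eta)(\delta)=0$. Thus every formula built from stable ones by the operations of $\FOC[+]$ is stable.

Finally, consider $Q_Ly\,[\psi_1,\dots,\psi_{r-1}]$ with $L\in\VPL$ and all $\psi_i$ stable. Let $v$ be the word that the $\psi_i$ form at $u$, and let $S$ be the set defined in $v$ by Lemma~\ref{lem:compress}. By Lemma~\ref{lem:count}(1), $v$ consists of a standard number of factors with standard periods. So $|S|$ is standard.

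For each letter $a$, let $\theta_a(z_1,\dots,z_k,j)$ say that $v|_S$ has a $j$th letter and that this letter is $a$. These formulae are built from the $\psi_i$ by the operations of $\FOC[+]$, so they are all $d$-stable for some $d$. Let $\delta$ be $(3d+3)$-admissible at $u$. For standard $j\ge1$, Lemma~\ref{lem:extend}(1) with $\beta^*=0$ shows that $(\delta,0)$ is $d$-admissible at $(u,j)$. Hence $u$ and $u+\delta$ yield the same compressed word. By Lemma~\ref{lem:compress}(1), the quantifier has the same truth value at both points. \qed
\end{proof}

\section{The Uniformity Duality and One-Counter Languages}\label{sec:main}

A deterministic one-counter automaton recognizes $L_D$: it counts up until it reads $\lb$, counts down once for every two $\la$'s, and starts afresh when the counter is zero. In terms of block lengths, a word
\[ \la^{e_0}\lb\la^{e_1}\lb\cdots\lb\la^{e_m} \]
belongs to $L_D$ if and only if there are integers $x_1,\dots,x_m\ge0$ with
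\begin{equation}\label{eq:blocks}
e_j=2x_j+x_{j+1}\quad(0\le j\le m),\qquad\text{where }x_0=x_{m+1}=0.
\end{equation}
These equations imply
\begin{equation}\label{eq:linear}
\sum_{j=0}^m(-1/2)^je_j=0.
\end{equation}

\begin{lemma}\label{lem:ac0}
$L_D\in\FO[+,\times]$.
\end{lemma}

\begin{proof}
Let the input have length $n$, and let $k=\lfloor\log_2n\rfloor+1$. Define integers by $x_0=0$ and $x_{j+1}=e_j-2x_j$, and let $y_j=x_j\bmod2^k$. Then
\[ y_{j+1}\equiv\sum_{0\le i\le\min(j,k-1)}(-2)^ie_{j-i}\pmod{2^k}. \]
If the word is in $L_D$, then $0\le x_j\le n$, so $y_j=x_j$ and the $y_j$ solve \eqref{eq:blocks}. Conversely, if the $y_j$ solve \eqref{eq:blocks}, the word is in $L_D$. So it suffices to define $y_{j+1}$ from the position where block $j$ ends.

The last $k$ blocks can be located by counting up to $k$. The bits of each summand modulo $2^k$ are then definable, and so are the column sums in the addition of these at most $k$ numbers. Each carry has $O(\log k)$ bits, so a bounded number of variables can hold $\lceil\sqrt k\rceil+1$ carries. As in Nepomnja\v{s}\v{c}i\u{\i}'s method \cite{nep}, guess every $\lceil\sqrt k\rceil$th carry. For each segment between two of these, guess all its carries and check them against the column sums. This defines the bits of $y_{j+1}$. \qed
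\end{proof}

\begin{theorem}\label{thm:main}
The deterministic one-counter language $L_D$ belongs to $\FO[+,\times]$ but not to $\FOV[+]$.
\end{theorem}

\begin{proof}
Suppose that a sentence $\varphi$ of $\FOV[+]$ defines $L_D$. By Theorem~\ref{thm:stable} it is $d$-stable for some $d$. Put $h=d+1$. We construct a frame, a point $u$ that describes a word of $L_D$, and a $d$-admissible $\delta$ that destroys \eqref{eq:linear}.

Define words $\sigma_t$ over $\{0,\dots,h\}$ and numbers $B_{0,t}$ recursively by $\sigma_0=0$ and
\[ B_{0,t}=2^{h+5}|\sigma_t|,\qquad m_t=B_{t,t-1}+1,\qquad \sigma_t=\sigma_{t-1}\,t^{m_t}\,\sigma_{t-1}. \]
Here $t^{m_t}$ is the letter $t$ repeated $m_t$ times. The recursion is well founded, since $m_t$ depends only on $B_{0,t-1}$. Write $\sigma_h=\tau_1\cdots\tau_m$.

Choose distinct positive standard integers $k_1,\dots,k_m$ with $k_i>k_j$ whenever $\tau_i<\tau_j$. Take an infinite integer $N$, and put $x_j=N^{k_j}$. For $1\le t\le h$, let $I_t$ consist of the numbers whose absolute value is at most a standard multiple of $\max\{x_j:\tau_j\ge t\}$. Let $u$ describe the word with the block lengths \eqref{eq:blocks}. This word belongs to $L_D$.

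Exactly $2^{h-t}|\sigma_t|$ indices $j$ have $\tau_j\le t$. Each affects two blocks, and all other blocks have their length in $I_{t+1}$. So $0,p_1,\dots,p_m,n$ fall into at most $B_{0,t}$ classes modulo $I_{t+1}$, and $u$ is a point.

Let $\delta^{(j)}$ be the vector that lengthens block $j$ by one. For a form $\omega$, write $\omega[j]=\omega(\delta^{(j)})$. Up to a standard rational,
\[ \omega(u)=\sum_{j=0}^m\omega[j]\,e_j=\sum_{j=1}^m\big(\omega[j-1]+2\,\omega[j]\big)N^{k_j}. \]
Since the exponents are distinct,
\begin{equation}\label{eq:ratio}
\omega(u)\in I_{t+1}\quad\text{implies}\quad\omega[j-1]=-2\,\omega[j]\ \text{ whenever }\tau_j\le t.
\end{equation}
Call $j$ a \emph{leaf} if $\tau_{j+1}=0$, and call $\omega[j]$ a \emph{leaf coefficient} in that case. In particular $0$ is a leaf.

\smallskip\noindent\emph{Claim 1. Let $1\le t\le h$. If $\omega(u)\in I_{t+1}$ and all leaf coefficients of $\omega$ have size at most $B_{t,t-1}$, then they are all zero.}

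\smallskip
Every letter $0$ of $\sigma_h$ lies in a copy of $\sigma_t$. The two copies of $\sigma_{t-1}$ inside it pair its leaves as $j$ and $j+\lambda$, where $\lambda=|\sigma_{t-1}|+m_t$. By \eqref{eq:ratio}, $\omega[j]=(-2)^\lambda\,\omega[j+\lambda]$. If these two numbers were nonzero, their quotient would give $2^\lambda\le B_{t,t-1}^2$. But $\lambda>B_{t,t-1}\ge16$, so this is impossible.

\smallskip\noindent\emph{Claim 2. For $0\le i\le d$, the leaf coefficients of all forms in $W_i(u)$ have size at most $B_{i+1,i}$.}

\smallskip
For $i=0$ they are $0$ or $1$. Assume the claim for some $i<d$, and consider a sum that defines a form in $W_{i+1}(u)$. A term of level at least $i+2$ involves a form in $W_i(u)$ with value in $I_{i+2}$. By Claim~1 with $t=i+1$, its leaf coefficients vanish. Put $B=B_{i+1,i+1}$. At most $B^2$ terms have level at most $i+1$, and each contributes a product of two rationals of size at most $B$. By $(\ast)$, the total has size at most $B_{i+2,i+1}$. This proves Claim~2.

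\smallskip
Now let $\omega\in W_d(u)$ have a finite value. Claim~2, and Claim~1 with $t=h=d+1$, give $\omega[0]=0$. Let $M\ge1$ be a common denominator of the finitely many numbers $\omega[0]$ with $\omega\in W_d(u)$. Then $\delta=M\delta^{(0)}$ is $d$-admissible at $u$, so $\varphi$ holds at $u+\delta$. But $u+\delta$ describes a word in which only $e_0$ has changed. This word violates \eqref{eq:linear} and is not in $L_D$, a contradiction. \qed
\end{proof}

\begin{corollary}\label{cor:main}
Let $\calQ\ni\exists$ be a set of unary monoidal, majority, counting or visibly pushdown quantifiers. Let $\calL$ be a class with $L_D\in\calL\subseteq\BC(\CFL)$. Then
\[ \FO[+,\times]\cap\calL\not\subseteq\calQ[\lt,\calL^\N]. \]
Hence the Uniformity Duality Property for $(\calQ,\calL)$ fails. In particular it fails for $(\{\exists\},\DCFL)$ and for $(\{\exists,\MAJ\},\CFL)$, and \eqref{eq:question} is false.
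\end{corollary}

\begin{proof}
The predicates in $\calL^\N$ are definable in $\FO[+]$, so $\calQ[\lt,\calL^\N]\subseteq\FOV[+]$. Now apply Theorem~\ref{thm:main}. \qed
\end{proof}

The remaining context-free classes in \cite{mtv} need only small changes to the witness.

\begin{corollary}
Let $\calQ$ be as above, with $\MAJ\in\calQ$. Then the duality also fails for the linear languages, for their Boolean closure, and for the context-free languages with a neutral letter.
\end{corollary}

\begin{proof}
Adding a neutral letter to $L_D$ gives a context-free language in $\TC$. A sentence defining it would define $L_D$ on the words without that letter.

The linear grammar $S\to\la S\la\la\mid\lb T\mid\#$, $\ T\to\la\la T\la\mid S\lb$ generates the words
\[ \la^{e_0}\lb\la^{e_2}\cdots\lb\la^{e_{m-1}}\,\#\,\la^{e_m}\lb\cdots\la^{e_3}\lb\la^{e_1} \]
for which $m$ is odd and \eqref{eq:blocks} has a solution in nonnegative integers. This language is in $\TC$, since the blocks can be put back in order by counting. Section~\ref{sec:stable} is unaffected if a fixed one of the positions $p_j$ carries $\#$. The proof of Theorem~\ref{thm:main} does not use the order of the blocks within the word, and its $m$ is odd. So this language is not in $\FOV[+]$ either. \qed
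\end{proof}

\begin{remark}
Theorem~\ref{thm:main} is limited in two necessary ways. The witness cannot be visibly pushdown, by Theorem~\ref{thm:vpl}. And the quantifiers cannot include all deterministic one-counter quantifiers, since $Q_{L_D}$ defines $L_D$. If $\calQ$ contains all unary groupoidal quantifiers, the duality for $\CFL$ holds trivially.
\end{remark}

\section{Conclusion}\label{sec:concl}

One deterministic one-counter language in uniform $\AC$ refutes the Uniformity Duality Property for every class from the deterministic one-counter languages up to $\BC(\CFL)$, and for all unary quantifiers up to counting and the visibly pushdown ones. So a lower bound against $\MAJ[\lt]$ for a context-free language need not be a lower bound even against uniform $\AC$.

For visibly pushdown languages the transfer hoped for in \cite{mtv} does work, with uniform $\TC$ as the target. This also limits what can be expected from tightly uniform classes such as those studied in \cite{bklm}. By Corollary~\ref{cor:nc1}, showing that some unary monoidal or visibly pushdown quantifier adds power to $\MAJ[\lt]$ is equivalent to separating uniform $\TC$ from uniform $\NC$.

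We have not decided the duality for $(\{\exists,\MAJ\},\REG)$, but we can say what it depends on. If $\NC\not\subseteq\TC$, then the regular languages in $\TC$ have solvable syntactic monoids, so they are definable with order, first-order and modular quantifiers \cite{bar,str}, and the duality holds. If $\NC\subseteq\TC$, then the duality asserts that $\REG\subseteq\MAJ[\lt]$. By Corollary~\ref{cor:nc1}, it therefore fails exactly when $\NC\subseteq\TC$ holds non-uniformly while the uniform classes differ. We also leave open whether multiplication repairs the first-order duality, that is, whether $\AC\cap\CFL\subseteq\FO[+,\times]$.

\end{document}
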